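\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}{\tilde\varphi}

\title{On the Spectra of Complex Lam\'e Operators\\ with Rhombic and Rectangular Period Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $m\in\mathbb N$, the shape of the spectrum of the Lam\'e operator
\[
L=-\frac{d^2}{dx^2}+m(m+1)\omega^2\wp(\omega x+z_0)
\]
in two non-self-adjoint cases. The first is that of a rhombic lattice and a real half-period $\omega$. We prove that spectral arcs never meet off the real axis. As the rhombus is deformed, the spectrum passes through an explicit sequence of $4m+1$ configurations if $m$ is even and $4m-1$ if $m$ is odd. The full sequence was previously known only for $m\le2$. The second case is that of a rectangular lattice and any $\omega$ that is neither real nor imaginary. We determine which endpoints are joined by the arcs and show that the arcs intersect for exactly $m$ shapes of the rectangle. For $m=1$ this proves a conjecture of Haese-Hill, Halln\"as and Veselov.
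\end{abstract}

\section{Introduction}

The Lam\'e equation
\begin{equation}\label{lame}
-\frac{d^2\psi}{dz^2}+N\wp(z)\psi=\lambda\psi,\qquad N=m(m+1),\quad m=1,2,\dots,
\end{equation}
has only meromorphic solutions. Hence every period $\Omega$ of $\wp$ has a monodromy matrix, whose trace $\Delta_\Omega(\lambda)$ is an entire function. We put
\[
\sigma(\Omega)=\{\lambda\in\C\colon \Delta_\Omega(\lambda)\in[-2,2]\}.
\]
Let $\omega$ be a half-period and suppose that the line $\omega\R+z_0$ avoids the poles of $\wp$. By a theorem of Rofe-Beketov \cite{RB}, the operator
\[
L=-\frac{d^2}{dx^2}+N\omega^2\wp(\omega x+z_0)
\]
in $L^2(\R)$ then has spectrum $\omega^2\sigma(2\omega)$.

For a rectangular lattice and real $\omega$, this is the band spectrum with $m$ gaps found by Ince \cite{Ince}. In general it is a finite union of analytic arcs, as shown by Gesztesy and Weikard \cite{GW}; see also \cite{BG}. The finite endpoints of the arcs are roots of the spectral polynomial $Q(\lambda)$, which is monic of degree $2m+1$. The general theory does not say which roots are joined, or whether the arcs intersect.

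Haese-Hill, Halln\"as and Veselov \cite{HHV} took up these questions for $m=1$ and the two kinds of real lattices. For rhombic lattices they found a single bifurcation, at which the spectrum is a tripod. For the diagonal of a rectangular lattice they conjectured that the arcs intersect only when the rectangle is a square \cite[Remark~3.8]{HHV}. They computed some spectra for $m=2$ numerically, and noted that the growing size of the explicit formulae stands in the way of a rigorous treatment of larger~$m$.

Chen, Fu and Lin \cite{CFL} then settled the rhombic case for $m=2$, where nine configurations occur. For $m=3$, Fu \cite{Fu} found ten configurations and left an interval of rhombic lattices open. Both papers use the explicit form of $Q$. For general $m$, Chen and Lin \cite{CL2} proved that at most one endpoint can be an intersection point.

Our main result, Theorem~\ref{main}, settles the rhombic case for all $m$. The spectrum splits into a ray and $\lfloor m/2\rfloor+1$ blocks. The first block behaves like the spectrum for $m=0$ or $m=1$, and each of the others runs through the nine configurations of \cite{CFL}. We also find the order in which all the bifurcations occur. The proof occupies Sections~\ref{S2} and~\ref{S3} and uses no formula for $Q$. Instead, we express the discriminant through two self-adjoint problems on the half-diagonals of the rhombus. This attaches an integer label to each point of the spectrum, and each label accounts for at most four roots of $\Delta(\lambda)=\mathrm{const}\in(-2,2)$. The idea of playing the real and imaginary directions against each other is also used, for Hill discriminants, in \cite{CFL,CZ,Fu}.

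In Section~\ref{S4} we treat rectangular lattices, for all $m$ and all half-periods. The conjecture of \cite{HHV} is a special case of Theorem~\ref{rect}.

We use three known facts throughout. First, if $Q(\lambda)\ne0$, then the Hermite--Halphen solution $\psi$ of \eqref{lame} satisfies
\[
\psi(z+\Omega)=e^{ik_\Omega}\psi(z)
\]
for all periods $\Omega$, and $\psi(z)$, $\psi(-z)$ are linearly independent, see \cite{CLW,WW}. The exponents $k_\Omega$ are locally analytic and $\Delta_\Omega=2\cos k_\Omega$. Thus every zero of $\Delta_\Omega^2-4$ of odd order is a root of $Q$. At all roots of $Q$ we have $\Delta_\Omega=\pm2$. Near $\lambda=\infty$ one can take $k_\Omega=\Omega\sqrt\lambda+O(\lambda^{-1/2})$, with a remainder analytic in $\lambda^{-1/2}$.

Second, for the lattice $\Z+\tau\Z$, Chen and Lin \cite{CLu} proved an identity which in our notation reads $dk_1\wedge dk_\tau=\frac12d\lambda\wedge d\tau$. We keep $\re\tau$ fixed and write
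\[
b=\im\tau,\qquad k_1=k,\qquad k_\tau=k\re\tau+i\chi .
\]
With $\{f,g\}=f_\lambda g_b-f_bg_\lambda$, their identity becomes
\begin{equation}\label{law}
\{k,\chi\}=\tfrac12 .
\end{equation}

Third, suppose that $\Delta_\Omega-\Delta_\Omega(\lambda_*)$ has a zero of order $n$ at $\lambda_*\in\sigma(\Omega)$. Then $2n$ semi-arcs of $\sigma(\Omega)$ meet at $\lambda_*$ if $\Delta_\Omega(\lambda_*)\ne\pm2$, and $n$ semi-arcs otherwise, always at equal angles. Moreover, $\sigma(\Omega)$ contains no simple closed curve, by the maximum principle for $\im\Delta_\Omega$.

\section{The spectrum for rhombic lattices}\label{S2}

In this section and the next, the lattice is $\Z+\tau\Z$ with $\tau=\frac12+ib$, $b>0$. We write
\[
\Delta=\Delta_1,\qquad \sigma=\sigma(1),\qquad M=\lfloor m/2\rfloor .
\]
A \emph{transversal} is a regular analytic arc that is invariant under complex conjugation and meets $\R$ in exactly one point.

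\begin{Theorem}\label{main}
Let $P_1<P_2<\cdots$ be the real zeros of $\Delta+2$, and let $I_j=[P_j,P_{j+1}]$. Then
\[
\sigma=\Sigma_0\cup\Sigma_1\cup\dots\cup\Sigma_M\cup[P_{M+1},\infty),
\]
where the sets on the right are disjoint, except that consecutive ones share one of the points $P_j$. There are positive numbers, depending only on $m$,
\begin{equation}\label{chain}
d_M^*>\dots>d_1^*>a_0>s_1>d_1>a_1>s_2>d_2>a_2>\dots>s_M>d_M>a_M,
\end{equation}
where $d_j^*=1/(4d_j)$ and $a_0$ is omitted for even $m$, such that for $1\le j\le M$ the block $\Sigma_j$ is as follows.
\begin{enumerate}\itemsep=1pt
\item[$(1)$] $b>d_j^*$: $I_j$, a separate real segment, and a transversal through an interior point of that segment.
\item[$(2)$] $b=d_j^*$: $I_j$ and a separate transversal, which meets $\R$ at a double root of $Q$.
\item[$(3)$] $s_j<b<d_j^*$: $I_j$ and two conjugate regular analytic arcs disjoint from $\R$.
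\item[$(4)$] $b=s_j$: $I_j$ and four non-real arcs attached at one interior point of $I_j$.
\item[$(5)$] $d_j<b<s_j$: $I_j$ crossed by two disjoint transversals.
\item[$(6)$] $b=d_j$: $I_j$, which contains a double root of $Q$, crossed by a transversal to the right of that root.
\item[$(7)$] $a_j<b<d_j$: $I_j$ with an open gap removed, crossed by a transversal to the right of the gap.
\item[$(8)$] $b=a_j$: $I_j$ with an open gap removed, and two conjugate arcs attached at the right end of the gap.
\item[$(9)$] $b<a_j$: $I_j$ with an open gap removed, and a transversal passing through the gap.
\end{enumerate}
The separate pieces in $(1)$ and $(2)$ meet $\R$ to the left of $\Sigma_0\cap\R$, and further to the left for larger $j$.

For even $m$, the block $\Sigma_0$ is a segment $[E_0,P_1]$. For odd $m$, it consists of such a segment together with a transversal crossing it if $b>a_0$, two conjugate arcs attached at $E_0$ if $b=a_0$, and a transversal passing to the left of $E_0$ if $b<a_0$.

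Apart from the double roots in $(2)$ and $(6)$, the roots of $Q$ are simple, and they are the points where an odd number of semi-arcs meet.
\end{Theorem}

The chain \eqref{chain} has $2m$ terms for even $m$ and $2m-1$ terms for odd $m$. So the spectrum passes through $4m+1$ or $4m-1$ configurations, respectively.

\begin{Example}
For $m=1$ the only bifurcation is the tripod of \cite{HHV} at $b=a_0$. For $m=2$ we recover the nine configurations of \cite{CFL}. For $m=3$ the numerical values in \cite{Fu} give $d_1^*\approx1.098$, $a_0\approx0.47$, $s_1\approx0.232$ and $d_1\approx0.228$. The range left open there lies between $s_1$ and $d_1^*$, and by Theorem~\ref{main} the only bifurcation in that range is the tripod at $a_0$.
\end{Example}

We begin the proof by introducing two real problems. Put $e_1=\wp(\frac12)=\wp(ib)$ and $c=Ne_1$. The function $V(x)=N\wp(x)$ decreases from $+\infty$ to $c$ on $(0,\frac12]$, and $\tilde V(y)=-N\wp(iy)$ decreases from $+\infty$ to $-c$ on $(0,b]$. Let $\varphi(z)=z^{m+1}(1+O(z^2))$ be the solution of \eqref{lame} that vanishes at $0$, and let $\tp(y)=i^{-m-1}\varphi(iy)$. Then
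\[
-\varphi''+V\varphi=\lambda\varphi,\qquad -\tp''+\tilde V\tp=-\lambda\tp .
\]
Primes on solutions and potentials denote spatial derivatives. On other functions they denote $\partial_\lambda$.

By Sturm--Liouville theory (see, e.g., \cite{KST} for this type of singular endpoint), $\varphi(\frac12)$, $\varphi'(\frac12)$, $\tp(b)$ and $\tp'(b)$ are real entire functions of $\lambda$ of order $\frac12$. They are positive at $\lambda=c$ and have only real simple zeros. The zeros $p_n$ of $\varphi\varphi'(\frac12)$ and $q_n$ of $\tp\tp'(b)$ satisfy
\begin{equation}\label{pq}
\dots<q_2<q_1<c<p_1<p_2<\cdots,
\end{equation}
and those with odd index are the zeros of the derivatives. With $\varepsilon=(-1)^m$ we define
\[
\nu=\frac{\tp'(b)}{\varphi'(\frac12)},\qquad \delta=\frac{\tp(b)}{\varphi(\frac12)},\qquad
(\alpha,\beta)=\begin{cases}(\delta,\nu),&m\text{ even},\\(\nu,\delta),&m\text{ odd},\end{cases}\qquad r=-\varepsilon\frac\alpha\beta .
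\]
By Hadamard's theorem, each of $\alpha$, $\beta$ has the form
\begin{equation}\label{prod}
C\prod_n\frac{1+(\lambda-c)/(c-q_n)}{1-(\lambda-c)/(p_n-c)},\qquad C>0,
\end{equation}
where $n$ runs over the indices of one parity.

The zeros and poles of $r$ alternate, and $r$ maps the upper half-plane $\C_+$ into itself. On $\R$ we write $r=\tan\theta$ with $\theta$ real analytic. Then $\theta'>0$, and $\theta\in\frac\pi2\Z$ exactly at the points $p_n$ and $q_n$.

\begin{Lemma}\label{disc}
Let $D=(\Delta+2)/4$, so that $\sigma=D^{-1}([0,1])$. Then
\begin{equation}\label{D}
D=\frac{\alpha^2+1}{\alpha^2+\beta^2},\qquad 1-D=\frac{\beta^2-1}{\alpha^2+\beta^2},\qquad \{r,\log\beta\}=\frac{1+r^2}4 .
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to consider generic $\lambda$. By parity, $\varphi$ is a multiple of $\psi(z)-\varepsilon\psi(-z)$. Since $ib=\tau-\frac12$, there is $A\neq0$ such that $\psi(\pm\frac12)=Ae^{\pm ik/2}$ and $\psi(\pm ib)=Ae^{\mp\chi}$. The same holds for $\psi'$ with another constant. For both parities of $m$, substitution gives
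\[
\alpha^2=\frac{\sinh^2\chi}{\sin^2(k/2)},\qquad \beta^2=\frac{\cosh^2\chi}{\cos^2(k/2)},\qquad r=-\tanh\chi\cot\frac k2 .
\]
As $D=\cos^2(k/2)$, we obtain $D\beta^2-(1-D)\alpha^2=1$, which yields the first two formulae. The Jacobian of $(r,\log\beta)$ with respect to $(k,\chi)$ equals $(1+r^2)/2$, so the third follows from \eqref{law}.
\end{proof}

By \eqref{D}, the points $P_j$ are the poles of $\beta$. The zeros and poles of $\beta$ cut $\R$ into open intervals. Let $J_0^+$ be the one containing $c$. For $j\ge1$, let $J_j^+=(P_j,P_{j+1})$ and $J_j^-$ be the $j$th intervals to the right and to the left of $J_0^+$. We put $J_0^-=\varnothing$. Each $J_j^+$ contains exactly one pole $\mu_j$ of $\alpha$, except that $J_0^+$ contains none when $m$ is even. Explicitly, $\mu_j=p_{2j}$ for even $m$ and $\mu_j=p_{2j+1}$ for odd $m$. From \eqref{D} we get
\begin{equation}\label{real}
\sigma\cap\R=\{\lambda\in\R\colon 1\le\beta^2\le\infty\}\cup\{\text{all }\mu_j\}.
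\end{equation}

On the closed upper half-plane we take the branches of $\log\alpha$ and $\log\beta$ that are real at $c$. Then $\arg\beta=\pi j$ on $J_j^\pm$. Each factor in \eqref{prod} has a non-negative argument which tends to $\pi$ as $\lambda\to\infty$. Hence $\arg\beta\ge0$, and $\arg\beta\to\infty$ as $\lambda\to\infty$.

For $0\le t\le1$ we set
\[
F_t=t\beta^2-(1-t)\alpha^2,\qquad \Phi_t=2\log\beta+\operatorname{Log}\big(t-(1-t)r^2\big).
\]
The principal logarithm is defined in $\C_+$, because $r^2\notin[0,\infty)$ there. Thus $\Phi_t$ is a branch of $\log F_t$, which we extend to $\R$ by continuity. We have $\Phi_1=2\log\beta$, $\Phi_0=2\log\alpha+i\pi\varepsilon$ and
\begin{equation}\label{FD}
F_t-1=(t-D)(\alpha^2+\beta^2).
\end{equation}
So each $\lambda\in\sigma\cap\C_+$ satisfies $\Phi_{D(\lambda)}(\lambda)=2\pi ij$ for an integer $j\ge0$, which we call its \emph{label}. The following count is the basis of the proof.

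\begin{Lemma}\label{count}
Let $j\ge0$ and $w\in\R$. Let $n_+$ and $n_\R$ be the numbers of solutions of $\Phi_t=w+2\pi ij$ in $\C_+$ and in $\R$, counted with multiplicity. Then $2n_++n_\R$ is given by
\[
\begin{array}{l|ccc}
&t=0&0<t<1&t=1\\\hline
j\ge1&2&4&2\\
j=0,\ m\text{ odd}&2&3&1\\
j=0,\ m\text{ even}&0&1&1
\end{array}
\]
The real solutions are the points of $J_j^+\cup J_j^-$ at which $F_t=e^w$. In all cases $n_+\le1$.
\end{Lemma}

\begin{proof}
The function $\Phi_t$ tends to infinity at $\infty$ and at the zeros and poles of $F_t$, all of which are real. Elsewhere on $\R$ we have $\im\Phi_t\in\pi\Z$. Hence all values in the strip $\pi l<\im\Phi<\pi(l+1)$ are taken the same number $n_l$ of times in $\C_+$, and $n_l=0$ for $l<-1$.

Perturb the value $w+2\pi ij$ upwards and downwards. By reflection, a real solution of multiplicity $\kappa$ yields $\kappa$ solutions in $\C_+$ for the two perturbations together. Therefore
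\[
2n_++n_\R=n_{2j-1}+n_{2j}.
\]
In the same way, $n_l-n_{l-1}$ is the number of real preimages of a generic point of the line $\im\Phi=\pi l$, counted with the sign of $\Phi_t'$. Cut $\R$ at the zeros and poles of $F_t$. An interval on which $\im\Phi_t=\pi l$ contributes $+1$ to this number if it runs from a zero to a pole, $-1$ if it runs from a pole to a zero, and $0$ otherwise.

For $t=1$ and $t=0$ only the interval containing $c$ contributes. On it $\im\Phi_t$ equals $0$ and $\pi\varepsilon$, respectively. This gives the outer columns.

Let $0<t<1$. Then $F_t$ has double poles at the $p_n$. Its zeros are the solutions of $r^2=t/(1-t)$. They are simple, and exactly one lies between any two consecutive points of $\{p_n\}\cup\{q_n\}$. Denote by $z_0$ the zero in $(q_1,p_1)$ and by $z_n$ the zero in $(p_n,p_{n+1})$. On $(z_0,p_1)$ we have $\im\Phi_t=\pi l_0$, where $l_0=0$ for even $m$ and $l_0=-1$ for odd $m$. As we move to the right, $\im\Phi_t$ rises by $2\pi$ at each pole and drops by $\pi$ at each zero. So $(z_n,p_{n+1})$, $n\ge0$, contributes $+1$ at $l=l_0+n$, and $(p_n,z_n)$, $n\ge1$, contributes $-1$ at $l=l_0+n+1$. It follows that $n_l=0$ for $l<l_0$, that $n_{l_0}=1$, and that $n_l=2$ for $l>l_0$. This gives the middle column.

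At a real point where $F_t>0$ we have $\im\Phi_t=2\arg\beta$, which identifies the real solutions. Finally, let $j\ge1$ and $0<t<1$. Then $F_t$ tends to $+\infty$ at both ends of $J_j^+$ and to $-\infty$ at $\mu_j$. Hence $n_\R\ge2$ and $n_+\le1$.
\end{proof}

Consider first the column $t=1$. On $J_0^+$ the function $\beta$ increases from $0$ to $\infty$ with $\beta'>0$. Let $E_0\in J_0^+$ be the point where $\beta=1$. For $j\ge1$, the function $\beta^2$ has a single critical point in each of $J_j^\pm$, and it is non-degenerate. We put
\[
u_j^-=\max_{J_j^-}\beta^2,\qquad u_j^+=\min_{J_j^+}\beta^2,\qquad v_j=\beta(\mu_j)^2,
\]
and define $v_0$ in the same way for odd $m$. Then $u_j^-<u_j^+\le v_j$, and
\begin{equation}\label{nonreal}
\Phi_1=2\pi ij\text{ has a solution in }\C_+\iff j\ge1\text{ and }u_j^-<1<u_j^+ .
\end{equation}

Next consider the column $t=0$. For $j\ge1$, and for $j=0$ if $m$ is odd, let $\xi_j\in\C_+$ be the solution of $\Phi_0=2\pi ij$. The $\xi_j$ are all the zeros of $\alpha^2+1=D(\alpha^2+\beta^2)$ in $\C_+$, and they are simple. So exactly one of the two factors vanishes at $\xi_j$. We call $j$ \emph{active} if $D(\xi_j)=0$, and \emph{inactive} otherwise. Both conditions are closed in $b$, so the distinction does not depend on $b$.

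If $j$ is inactive, then $r(\xi_j)=i$, and so $\Phi_t(\xi_j)=2\pi ij$ for all $t$. In particular $j\ge1$ and $u_j^-<1<u_j^+$. Since $n_+\le1$, no point other than $\xi_j$ can have label $j$. The point $\xi_j$ itself is not in $\sigma$, as otherwise it would be a double zero of \eqref{FD} for some $t$. Thus only active labels occur in $\sigma\cap\C_+$.

\begin{Lemma}\label{mono}
The functions $u_j^\pm(b)$ and $v_j(b)$ are continuous and strictly increasing, and $u_j^+(b)\,u_j^-(1/(4b))=1$. For $j\le M$ we have $v_j(b)\to0$ as $b\to0$. A label $j$ for which $\xi_j$ is defined is active if and only if $j\le M$.
\end{Lemma}

\begin{proof}
By \eqref{D}, $\{\theta,\log|\beta|\}=\frac14$ on the intervals $J_j^\pm$. Along a curve $\lambda(b)$ on which either $\beta'=0$ or $\theta$ is constant, this gives $\frac{d}{db}\log|\beta|=1/(4\theta')>0$. This proves monotonicity.

Dividing the lattice by $2ib$ gives the lattice with parameter $b^*=1/(4b)$ and interchanges the two real problems. Hence
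\begin{equation}\label{dual}
\alpha(\lambda;b)\,\alpha(-4b^2\lambda;b^*)=\beta(\lambda;b)\,\beta(-4b^2\lambda;b^*)=1,
\end{equation}
and $u_j^+(b)u_j^-(b^*)=1$.

Now let $b\to\infty$. Then $\wp(z)\to\pi^2(\sin^{-2}\pi z-\frac13)$, and so $\tilde V(b-y)\to N\pi^2(\frac13-\cosh^{-2}\pi y)$ locally uniformly. The operator $-d^2/dy^2-N\pi^2\cosh^{-2}\pi y$ on $\R$ has the eigenvalues $-\pi^2n^2$, $1\le n\le m$. The numbers $-q_n$ are the eigenvalues of $-d^2/dy^2+\tilde V$ on $(0,2b)$. So the min-max principle gives $\limsup(-q_m)\le N\pi^2/3-\pi^2$.

Since $\tilde V$ is decreasing, there is therefore a constant $y_0$ such that $\tilde V+\lambda\ge1$ on $(0,b-y_0]$ for all large $b$ and all $\lambda\in[q_m,c]$. It follows that $\tp(b-y_0)\to\infty$ uniformly for these $\lambda$. The coefficients of the equation are bounded on $[b-y_0,b]$, so $\tp(b)^2+\tp'(b)^2\to\infty$ as well. Meanwhile $\varphi(\frac12)$ and $\varphi'(\frac12)$ stay bounded. Thus $\alpha^2+\beta^2\to\infty$ uniformly on $[q_m,c]$. In particular, $\beta^2\to\infty$ at those zeros $q_n$ of $\alpha$ that have $n\le m$. By \eqref{dual}, this says that $v_j(b^*)\to0$ for $j\le M$.

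Consequently $u_j^-(b)>1$ for $1\le j\le M$ and large $b$, so these labels are active. So is $j=0$ for odd $m$. This gives $m-M$ active labels. Each active label provides two simple zeros $\xi_j$, $\bar\xi_j$ of $D$. For large $b$, the function $1-D$ has $2M+1$ real zeros of odd order, namely $E_0$ and two in each of $J_1^-,\dots,J_M^-$. All these points are roots of $Q$. As $\deg Q=2m+1$, there are no further active labels.
\end{proof}

At $b=\frac12$ we have $u_j^+u_j^-=1$, so that $v_j\ge u_j^+>1$. At this value of $b$ we also have $c=0$ and $\beta(0)=1$, by \eqref{dual}, so that $v_0>1$ for odd $m$. For active $j$ we may therefore define $a_j,d_j\in(0,\frac12)$ by
\[
v_j(a_j)=1,\qquad u_j^+(d_j)=1\quad(\text{the latter for }j\ge1).
\]
Then $a_j\le d_j$ and $u_j^-(d_j^*)=1$.

To go further we need to locate the points $\xi_n$, $n>M$.

\begin{Lemma}\label{barrier}
Let $j\le M$, $x\in J_j^+$ and $0<t\le1$. If $|F_t(x+iy)|<1$ for all $y>0$, then $\re\xi_n>x$ for all $n>M$. The hypothesis holds with $t=1$ if $b<\frac12$, $x>c$ and $\beta(x)^2\le1$.
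\end{Lemma}

\begin{proof}
Fix $n>M$. By Lemma~\ref{count}, the solution $\gamma(w)\in\C_+$ of $\Phi_t=w+2\pi in$ is simple whenever it exists. Starting from $\gamma(0)=\xi_n$, continue it to a maximal interval $0\le w<w_*\le\infty$. Along this curve $|\arg\beta-\pi n|<\pi/2$. So the curve is bounded, and as $w\to w_*$ it accumulates at a point in the closure of $J_n^+\cup J_n^-$.

On the curve $F_t\ge1$, whereas $F_t\le u_n^-<1$ on the closure of $J_n^-$. The accumulation point therefore lies in $I_n$, to the right of $x$. By hypothesis the curve does not meet the line $\re\lambda=x$. Hence $\re\xi_n>x$.

For the last statement, put $U(s)=\wp(\frac12+s)-e_1$ and $\tilde U(s)=e_1-\wp(\frac12+is)$. With $H=|e_1-\wp(\tau/2)|$, these functions satisfy
\[
U'^2=4U(U^2+3e_1U+H^2),\qquad \tilde U'^2=4\tilde U(\tilde U^2-3e_1\tilde U+H^2).
\]
They increase from $0$ to $\infty$ on $[0,\frac12)$ and $[0,b)$, respectively. So $b<\frac12$ forces $e_1<0$, and then $\tilde U\ge U$ on $(-b,b)$. The numbers $p_n-c$ are the eigenvalues for the potential $NU$ on $(-\frac12,\frac12)$, and the numbers $c-q_n$ are those for $N\tilde U$ on $(-b,b)$. By the min-max principle, $c-q_n\ge p_n-c$. Hence $|x-q_n|>|x-p_n|$ for $x>c$, and \eqref{prod} gives $|\beta(x+iy)|<|\beta(x)|$.
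\end{proof}

For real $\lambda>c$ we put
\[
Y=\frac{\alpha^2\beta^2}{\alpha^2+\beta^2}=\beta^2\sin^2\theta .
\]
The entire function $Z=\tp'(b)\varphi(\frac12)+i\tp(b)\varphi'(\frac12)$ has order at most $\frac12$, and by \eqref{pq} it has no real zeros. Its zeros are thus the solutions of $\nu/\delta=-i$, that is, the points $\bar\xi_n$ with $n>M$, and they are simple. On the real axis $Y=(\tp\tp'(b))^2/|Z|^2$ and $\theta'=-(\arg Z)'$. Hadamard's theorem therefore gives
\begin{equation}\label{Y}
\frac{Y'}{Y}=\sum_{n\ge1}\frac2{\lambda-q_n}+\sum_{n>M}\re\frac2{\xi_n-\lambda},\qquad
\theta'=\sum_{n>M}\frac{\im\xi_n}{|\xi_n-\lambda|^2}.
\end{equation}

Let $1\le j\le M$ and $b=a_j$. Lemma~\ref{barrier} applies with $x=\mu_j$, so $(\beta^2)'(\mu_j)=Y'(\mu_j)>0$. Hence the minimum point of $\beta^2$ in $J_j^+$ lies strictly to the left of $\mu_j$, and $a_j<d_j$. For $a_j<b\le d_j$ we have $u_j^+\le1<v_j$. By continuity, the minimum point stays to the left of $\mu_j$ for these $b$.

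\begin{Proposition}\label{shape}
The spectrum has the decomposition stated in Theorem~\ref{main}. The description of $\Sigma_0$ holds, and so does that of $\Sigma_j$ for $b\notin(d_j,d_j^*)$. For $d_j<b<d_j^*$, the function $D'$ has either no zeros, one double zero or two simple zeros in $J_j^+\setminus\{\mu_j\}$, and $\Sigma_j$ then has the shape $(3)$, $(4)$ or $(5)$, respectively.
\end{Proposition}

\begin{proof}
Let $\Gamma_j$ be the set of points of $\sigma\cap\C_+$ with label $j$. We define $\Sigma_j$ as the union of $\Gamma_j$, its complex conjugate, and the part of $\sigma$ in the closure of $J_j^+\cup J_j^-$. By \eqref{real}, $\Sigma_j=I_j$ for $j>M$, and $\Sigma_0=[E_0,P_1]$ for even $m$. This gives the decomposition.

Let $j$ be active, and let $T$ be the set of $t\in[0,1]$ for which $\Phi_t=2\pi ij$ has a solution $\gamma(t)\in\C_+$. This solution is unique and simple. It is not a zero of $\alpha^2+\beta^2$, since at those zeros $\Phi_t=2\pi in$ with $n$ inactive. By \eqref{FD}, $D(\gamma(t))=t$ and $D'(\gamma(t))\ne0$. So $T$ is relatively open, it contains $0$, and $\gamma$ is a regular analytic parametrisation of $\Gamma_j$.

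Suppose that $t$ tends to an endpoint $t_*\notin T$ of a component of $T$. Then $\gamma(t)$ stays bounded and tends to a real point of $D^{-1}(t_*)$ in the closure of $J_j^+\cup J_j^-$. As $0<t_*\le1$, this point lies in $J_j^+\cup J_j^-$ itself. Conversely, every semi-arc of $\sigma$ that enters $\C_+$ from $J_j^\pm$ has label $j$, because $\arg\beta$ is close to $\pi j$ on it.

A component of $T$ containing neither $0$ nor $1$ would, together with its mirror image, produce a closed curve in $\sigma$. Hence $T$ is $[0,t_1)$, $[0,1]$ or $[0,t_1)\cup(t_2,1]$ with $t_1\le t_2$. So the number of semi-arcs entering $\C_+$ from $J_j^+\cup J_j^-$ is exactly one if $1\notin T$, and zero or two if $1\in T$. By \eqref{nonreal}, $1\in T$ if and only if $j\ge1$ and $d_j<b<d_j^*$.

If $1\notin T$, the real part of $\Sigma_j$ is given by \eqref{real}, and it remains to locate the one semi-arc.
\begin{itemize}\itemsep=1pt
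\item If $b>d_j^*$, then $\sigma\cap J_j^-$ is a segment, with $D=1$ at its ends and $0<D<1$ inside. The semi-arc starts at the minimum point of $D$.
\item If $b=d_j^*$, this segment is a single point, at which $D$ has a non-degenerate minimum equal to $1$. The semi-arc starts there.
\item If $a_j<b\le d_j$, or if $j=0$ and $b>a_0$, the last point of $J_j^+$ with $\beta^2=1$ lies to the left of $\mu_j$. We have $D=1$ at both points and $0<D<1$ between them. The semi-arc starts at the minimum point in between.
\item If $b=a_j$, then $\mu_j$ is the right end of the gap and is a triple zero of $1-D$. The semi-arc starts at $\mu_j$.
\item If $b<a_j$, then $\mu_j$ lies inside the gap, and $D$ has a non-degenerate minimum equal to $1$ there. Again the semi-arc starts at $\mu_j$.
\end{itemize}
Except when $b=a_j$, the starting point is a simple zero of $D'$, because only one semi-arc enters $\C_+$. So $\Gamma_j$ and its mirror image join to form a transversal.

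If $1\in T$, then $\sigma$ misses $J_j^-$. Moreover, $0<D<1$ on $J_j^+\setminus\{\mu_j\}$, and $\mu_j$ is a non-degenerate maximum point of $D$. The number of semi-arcs therefore equals the number of zeros of $D'$ in $J_j^+\setminus\{\mu_j\}$, counted with multiplicity. This gives the three remaining shapes.
\end{proof}

If $b$ is none of the $d_j$, $d_j^*$, we have found $2m+1$ zeros of $D(1-D)$ of odd order. These are then all the roots of $Q$. By continuity, two of them merge into a double root in the cases (2) and (6).

\section{The bifurcations and their order}\label{S3}

To finish the proof of Theorem~\ref{main}, we must show that each block takes the shape (4) exactly once, and we must establish \eqref{chain}. The first step needs an estimate.

\begin{Lemma}\label{prufer}
If $\lambda>p_1$ and $\lambda\ne p_n$ for all $n$, then $(\lambda-c)\,|r'/r|>1$.
\end{Lemma}

\begin{proof}
Put $E=\lambda-c$. The usual formulae for the $\lambda$-derivatives of $\varphi'/\varphi$ and $\tp'/\tp$ give
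\[
\Big|\frac{r'}r\Big|\ge\frac{\int_0^{1/2}\varphi^2}{|\varphi\varphi'(\frac12)|}-\frac{\int_0^b\tp^2}{\tp\tp'(b)} .
\]
Since $\tilde V+\lambda\ge E$, the functions $\tp$ and $\tp'$ are positive and $\tp'^2-E\tp^2$ increases from $0$. Hence
\[
\tp\tp'(b)=\int_0^b\big(\tp'^2+(\tilde V+\lambda)\tp^2\big)\ge2E\int_0^b\tp^2 .
\]
As $\lambda>p_1$, the function $\varphi'$ has a first zero $x_0\in(0,\frac12)$, and $\lambda>V(x_0)$. Sonin's function $\varphi^2+\varphi'^2/(\lambda-V)$ has derivative $V'\varphi'^2/(\lambda-V)^2\le0$ on $[x_0,\frac12]$. Thus
\[
\varphi(x_0)^2\ge\varphi(\tfrac12)^2+E^{-1}\varphi'(\tfrac12)^2\ge2E^{-1/2}|\varphi\varphi'(\tfrac12)| .
\]
On $(0,x_0)$ we have $\varphi>0$ and $\varphi''\ge-E\varphi$. By Sturm comparison, $x_0\ge\pi/(2\sqrt E)$ and $\varphi(x_0-s)\ge\varphi(x_0)\cos(\sqrt Es)$ for $0\le s\le\pi/(2\sqrt E)$. So
\[
\int_0^{1/2}\varphi^2\ge\frac{\pi\varphi(x_0)^2}{4\sqrt E}\ge\frac{\pi}{2E}|\varphi\varphi'(\tfrac12)| .
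\]
Altogether, $E|r'/r|\ge(\pi-1)/2>1$.
\end{proof}

\begin{Proposition}\label{star}
For $1\le j\le M$ there is $s_j\in(d_j,d_j^*)$ such that $\Sigma_j$ has the shape $(5)$ for $d_j<b<s_j$, the shape $(4)$ for $b=s_j$, and the shape $(3)$ for $s_j<b<d_j^*$.
\end{Proposition}

\begin{proof}
For $d_j\le b\le d_j^*$, the points $P_j$, $\mu_j$, $P_{j+1}$ are simple zeros of $D'$. So the shapes (3) and (5) persist under small changes of $b$. At $b=d_j^*$ there is no other zero of $D'$ in $I_j$, and at $b=d_j$ there is one further simple zero. Hence (3) holds just below $d_j^*$, and (5) holds just above $d_j$. It now suffices to prove that, whenever (4) holds at $b_0$, we have (5) just below $b_0$ and (3) just above it. This in turn follows from
\begin{equation}\label{trans}
D_{\lambda b}\,D_{\lambda\lambda\lambda}>0
\end{equation}
at the double zero $x$ of $D'$.

At $b=b_0$, the function $D$ increases on $(P_j,\mu_j)$, where $r>0$, and decreases on $(\mu_j,P_{j+1})$, where $r<0$. So $D_{\lambda\lambda\lambda}(x)$ has the sign of $r(x)$.

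Next, $D=(r^2+\beta^{-2})/(1+r^2)$, and \eqref{D} gives $\{D,r\}=1/(2\beta^2)$. With $W=\beta^2r'>0$ this reads
\[
D_b=\frac{r_b}{r'}D'-\frac1{2W},\qquad\text{so that}\qquad D_{\lambda b}(x)=\frac{W'(x)}{2W(x)^2}.
\]
It remains to show that $W'(x)$ has the sign of $r(x)$.

Put $f=\alpha'/\alpha$ and $g=\beta'/\beta$, so that $f-g=r'/r$ and $W=-\varepsilon\alpha\beta(f-g)$. Let $t=D(x)$, $A=(1-t)\alpha(x)^2>0$ and $B=t\beta(x)^2$. By \eqref{FD}, $F_t-1$ has a triple zero at $x$. Thus, at $x$,
\[
B-A=1,\qquad Bg=Af,\qquad B(g'+2g^2)=A(f'+2f^2).
\]
The first two relations give $f=B(f-g)$ and $g=A(f-g)$. So $f$ and $g$ are non-zero and have the sign of $r$. The last two give $f'/f+2f=g'/g+2g$. Therefore
\[
\frac{W'}W=f+g+\frac{f'-g'}{f-g}=\frac{f'+f\,r'/r}{f}.
\]
From \eqref{prod}, with the sum taken over the zeros and poles of $\alpha$,
\[
(x-c)f'+f=\sum_n\Big(\frac{c-q_n}{(x-q_n)^2}+\frac{p_n-c}{(x-p_n)^2}\Big)>0 .
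\]
Hence
\[
f'+f\frac{r'}r>f\Big(\frac{r'}r-\frac1{x-c}\Big).
\]
If $r<0$, both factors on the right are negative. If $r>0$, both are positive, by Lemma~\ref{prufer}. So $W'$ has the sign of $f$, which is that of $r$. This proves \eqref{trans}.
\end{proof}

\begin{Proposition}\label{order}
If $j$ is active and $j<M$, then $s_{j+1}<a_j$.
\end{Proposition}

\begin{proof}
Suppose that $a_j\le s_{j+1}$. Take $b=a_j$ and write $\mu=\mu_j$. Then $Y(\mu)=1$, and Lemma~\ref{barrier} gives $\re\xi_n>\mu$ for all $n>M$. By \eqref{Y},
\begin{equation}\label{asym}
\theta'(\mu+\rho)\ge\theta'(\mu-\rho),\qquad\rho\ge0 .
\end{equation}

Assume first that $\beta(x)^2\le1$ for some $x\in J_{j+1}^+$. By Lemma~\ref{barrier} and \eqref{Y}, $Y$ increases on $[\mu,x]$. Then $1<Y(x)\le\beta(x)^2$, which is absurd. So $b>d_{j+1}$, and $\Sigma_{j+1}$ has the shape (4) or (5). In the second case the two extra zeros of $D'$ lie on the same side of $\mu_{j+1}$, by parity, and one of them is a maximum point. In both cases there is thus $x\in J_{j+1}^+\setminus\{\mu_{j+1}\}$ with
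\[
t=D(x)\in(0,1),\qquad D'(x)=0,\qquad D''(x)\le0 .
\]

We claim that $\re\xi_n>x$ for all $n>M$. Let $n(\rho)$ be the number of zeros minus the number of poles of $F_t$ in $I=(x-\rho,x+\rho)$, counted with multiplicity. By \eqref{FD}, $F_t(x)=1$ and $(\log F_t)''(x)\ge0$. The Hadamard factorisation of $F_t$ therefore gives
\begin{equation}\label{int}
\int_0^\infty\frac{n(\rho)}{\rho^3}\,d\rho\le0,\qquad
\log|F_t(x+iy)|=\int_0^\infty\frac{n(\rho)}{\rho^3}\,\frac{y^2\rho^2}{y^2+\rho^2}\,d\rho .
\end{equation}
Let $\rho_0$ be the distance from $x$ to the nearest $p_n$. Clearly $n(\rho)\ge0$ for $\rho\le\rho_0$.

For $\rho>\rho_0$, let $I$ contain $l\ge1$ of the points $p_n$ and $l'$ of the points $q_n$. Then $I$ contains at most $l+l'+1$ zeros of $F_t$, so $n(\rho)\le l'+1-l$. If $l'=0$, this is at most $0$. If $l'\ge1$, then $I\supset[q_{l'},2\mu-q_{l'}]$, because $x>\mu$. By \eqref{asym},
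\[
\theta(2\mu-q_{l'})-\theta(\mu)\ge\theta(\mu)-\theta(q_{l'})\ge l'\pi/2 .
\]
So $I$ contains $\mu$ and at least $l'$ further points $p_n$, and again $n(\rho)\le0$.

Thus $n\ge0$ before $\rho_0$ and $n\le0$ after it. Also $n\not\equiv0$, since $n$ jumps at $\rho_0$. The last factor in the second integral in \eqref{int} is strictly increasing in $\rho$. Replacing it by its value at $\rho_0$ therefore strictly increases the integral, and we obtain $|F_t(x+iy)|<1$ for all $y>0$. The claim follows from Lemma~\ref{barrier}.

Put $\ell=x-\mu$. By the claim, all terms of $Y'/Y$ in \eqref{Y} are positive at $x$, and
\[
Y(x)=\frac{Y(x)}{Y(\mu)}=\prod_{n\ge1}\Big(1+\frac{\ell}{\mu-q_n}\Big)^2\prod_{n>M}\Big|1+\frac{\ell}{\xi_n-x}\Big|^2\ge1+\ell\,\frac{Y'(x)}{Y(x)} .
\]
The claim also shows that $\theta'$ increases on $[\mu,x]$. So $\ell\,\theta'(x)\ge\theta(x)-\theta(\mu)>\pi/2$. At $x$ we thus have
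\[
0<\frac{Y'}{Y\theta'}\le\frac2\pi(Y-1).
\]
On the other hand, $D=\sin^2\theta+\sin^22\theta/(4Y)$. Since $D'(x)=0$ and $\sin2\theta(x)\ne0$, we get at $x$
\[
Y-1<Y+\cos2\theta=\frac{\sin2\theta}4\,\frac{Y'}{Y\theta'}\le\frac{Y-1}{2\pi}.
\]
This is impossible, because $Y(x)>1$.
\end{proof}

We now have $a_j<d_j<s_j<d_j^*$ and $s_{j+1}<a_j$. It follows that the $d_j$ decrease and the $d_j^*$ increase with $j$. Since also $a_0<\frac12<d_1^*$, we obtain \eqref{chain}. The proof of Theorem~\ref{main} is complete.

\section{The spectrum for rectangular lattices}\label{S4}

Now let the lattice be $\Z+ib\Z$, $b>0$. The roots $\lambda_0<\dots<\lambda_{2m}$ of $Q$ are real, and
\[
\sigma(1)=[\lambda_0,\lambda_1]\cup\dots\cup[\lambda_{2m},\infty),\qquad
\sigma(ib)=(-\infty,\lambda_0]\cup[\lambda_1,\lambda_2]\cup\dots\cup[\lambda_{2m-1},\lambda_{2m}].
\]
The following theorem covers all remaining directions.

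\begin{Theorem}\label{rect}
Fix non-zero integers $l$, $n$ and let $\Omega=l-inb$. There are numbers $\infty=b_0>b_1>\dots>b_m>b_{m+1}=0$ with the following properties.

For $b_{J+1}<b<b_J$, the set $\sigma(\Omega)$ consists of $m+1$ disjoint regular analytic arcs. They join
\[
\lambda_{2j-2}\text{ to }\lambda_{2j-1}\quad(1\le j\le J),\qquad
\lambda_{2J}\text{ to }\infty,\qquad
\lambda_{2j-1}\text{ to }\lambda_{2j}\quad(J<j\le m).
\]
For $b=b_{J+1}$ with $J<m$, the arcs starting at $\lambda_{2J}$ and $\lambda_{2J+1}$ are replaced by two arcs that cross once at right angles. These join $\lambda_{2J}$ to $\lambda_{2J+2}$ and $\lambda_{2J+1}$ to $\infty$.

If $|l|=|n|$, then $b_jb_{m+1-j}=1$ for $1\le j\le m$. In particular, for $m=1$ and $\Omega=1+ib$ the arcs intersect only in the lemniscatic case $b=1$.
\end{Theorem}

Since $\sigma(-\Omega)=\sigma(\Omega)$ and $\sigma(\bar\Omega)=\overline{\sigma(\Omega)}$, we may assume that $l,n>0$.

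To prove the theorem we use $k$ as a coordinate. By \cite[Theorem~2.1]{HHV}, the open gaps of the real Lam\'e operator are the first $m$. Hence, by Marchenko and Ostrovskii \cite{MO}, a branch of $k$ maps $\C_+$ conformally onto the quadrant $\re k>0$, $\im k>0$ with the slits
\[
S_j=\pi j+i(0,H_j],\qquad 1\le j\le m,
\]
removed. The gap $(\lambda_{2j-1},\lambda_{2j})$ goes to the two sides of $S_j$, and $(-\infty,\lambda_0)$ goes to $S_0=i(0,\infty)$. The function $\arg k'$ is bounded and harmonic, with boundary values $0$ and $\pm\pi/2$. So $\re k'>0$ in $\C_+$.

The function $h=\re\chi$ vanishes exactly on $\sigma(ib)$, and $h=b\re k+O(1/k)$ at infinity. So $h>0$ in $\C_+$. We regard $h$ as a function of $k$. We extend it by zero to the slits and to $\re k\le0$, and then evenly across the real axis. As $\im\chi$ is constant on each band of $\sigma(1)$, the extension is continuous and subharmonic on $\C$, and harmonic where it is positive. For $\im k>0$ we put
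\[
u(k)=l\im k-nh(k).
\]
This function is superharmonic. It is positive on the slits and for $\re k\le0$, and it equals $\im k_\Omega$ elsewhere. Thus $\sigma(\Omega)\cap\C_+$ corresponds to $\{u=0\}$.

For $\im\lambda<0$, the numbers $\im k$ and $\re\chi$ have opposite signs. For real $\lambda$ other than the $\lambda_i$, exactly one of them vanishes. So the only other points of $\sigma(\Omega)$ are the $\lambda_i$. At $\lambda_i$, both $k$ and $k_{ib}$ have a non-zero term in $\sqrt{\lambda-\lambda_i}$, and the ratio of the two coefficients is imaginary. Hence exactly one semi-arc of $\sigma(\Omega)$ ends at each $\lambda_i$. By the asymptotics of $k_\Omega$, exactly one ends at $\infty$.

\begin{Lemma}\label{shift}
If $\im k>0$ and $u(k)\ge0$, then $u(k-\pi)>0$.
\end{Lemma}

\begin{proof}
We first show that $H_1>\dots>H_m$. As in Lemma~\ref{disc}, the solution $\varphi$ vanishing at $0$ is a multiple of $\psi(z)-\varepsilon\psi(-z)$. Let $\omega$ be $\frac12$ or $\frac{ib}2$. Evaluating the Wronskian of $\psi(z)$ and $\psi(-z)$ at $\omega$, we find that $\varphi\varphi'(\omega)=C(\lambda)\sin k_{2\omega}$, with $C$ independent of $\omega$. Thus
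\begin{equation}\label{ratio}
\Big|\frac{\sin k_{ib}}{\sin k}\Big|=\Big|\frac{\varphi\varphi'(ib/2)}{\varphi\varphi'(1/2)}\Big| .
\end{equation}
On the right we have entire functions of order $\frac12$ with real zeros. The zeros of the numerator are less than $N\wp(\frac{ib}2)$, and those of the denominator are greater than $N\wp(\frac12)$. So \eqref{ratio} is strictly increasing between these two values. This range contains $[\lambda_0,\lambda_{2m}]$, as one sees from the bounds for the real potentials on the lines $\im z=b/2$ and $\re z=\frac12$.

On each gap $|\sin k|=\sinh(\im k)$. By \cite[Theorem~2.1]{HHV}, applied in the imaginary direction, $k_{ib}$ runs there from one multiple of $\pi$ to the next. Take the point of the $(j+1)$st gap where $\im k=H_{j+1}$, and a point of the $j$th gap with the same value of $|\sin k_{ib}|$. At the second point \eqref{ratio} is smaller, so $\im k$ is larger. Hence $H_j>H_{j+1}$.

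It follows that $h(k-\pi)=0$ wherever $h(k)=0$. So $h(k)-h(k-\pi)$ is superharmonic on the domain $\{h>0\}$ and vanishes on its boundary. Its lower limit at infinity is non-negative, and it is not identically zero. It is therefore positive on this domain, which proves the lemma when $h(k)>0$. If $h(k)=0$, then $u(k-\pi)=l\im k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rect}]
Let $\mathcal U=\{k\colon\im k>0,\ u(k)>0\}$, and let $\mathcal U_0$ be its component containing $S_0$. By the asymptotics of $k_\Omega$, all other components are bounded. By the maximum principle, each of them contains a slit. We claim that
\begin{itemize}
\item[$(*)$] if $S_i$ and $S_j$, $0\le i<j$, are joined by a path in $\{u\ge0\}$, then $S_1,\dots,S_{j-1}\subset\mathcal U_0$.
\end{itemize}
To see this, prolong the path along the two slits down to $\pi i$ and $\pi j$ (here $i$ is the index of the slit). By Lemma~\ref{shift}, its translates by $-\pi,-2\pi,\dots$ lie in $\mathcal U$. Consecutive translates intersect: their ends interlace if $j-i\ge2$, and they share a vertical segment if $j-i=1$. So the union of the translates is connected. It meets each of $S_0,\dots,S_{j-1}$, which proves $(*)$.

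By $(*)$, there is $J=J(b)$ such that $\mathcal U_0$ contains $S_0,\dots,S_J$, while the slits $S_j$ with $j>J$ lie in distinct bounded components $\mathcal U_j$.

At a singular point of $\{u=0\}$, at least two sectors of $\mathcal U$ meet. They belong to different components. Otherwise a Jordan curve in $\{u\ge0\}$ would enclose a sector where $u<0$, and this is impossible for a superharmonic function. By $(*)$, these components can only be $\mathcal U_0$ and $\mathcal U_{J+1}$. So a singular point is a simple crossing. The same Jordan curve argument shows that there is at most one.

For $1\le j\le J$, a path in $\mathcal U_0$ from $S_{j-1}$ to $S_j$ separates the ends $\lambda_{2j-2}$ and $\lambda_{2j-1}$ from all other ends and from the singular point. So these two roots are joined by an arc. If $j>J$ and $\partial\mathcal U_j$ contains no singular point, then $\lambda_{2j-1}$ and $\lambda_{2j}$ are joined, since they are the only ends adjacent to $\mathcal U_j$. In the non-singular case the remaining arc joins $\lambda_{2J}$ to $\infty$. In the singular case the four remaining semi-arcs run from the crossing to $\lambda_{2J}$, $\lambda_{2J+1}$, $\lambda_{2J+2}$ and $\infty$, in this cyclic order.

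It remains to determine how $J$ depends on $b$. The function $h(k;b)$ is continuous. Where it is positive and $\im k>0$, \eqref{law} gives
\[
\frac{\partial h}{\partial b}\Big|_k=\re\frac1{2k'}>0 .
\]
So the $H_j$ are non-increasing in $b$, and $\{u(\cdot\,;b)\ge0\}\subset\mathcal U(b')$ for $b'<b$. Hence $J$ is non-increasing. If $b$ is singular, then $J(b')\ge J(b)+1$ for $b'<b$.

Paths in $\mathcal U$ persist under small changes of $b$, so $J(b')\ge J(b)$ for $b'$ near $b$. If $j>J$ and $\partial\mathcal U_j$ has no singular point, then $\mathcal U_j$ is cut off from $S_0$ by an arc on which $u<0$, with ends inside the two adjacent bands. This arc persists as well. It follows that $J$ is locally constant at non-singular values of $b$. At singular values it is right-continuous and drops by exactly one.

Finally we show that $J=m$ for small $b$ and $J=0$ for large $b$. Across each gap, $\im\chi$ changes by $\pm\pi$. So the Riesz measure of $h$ on $S_j$ together with its mirror image is a probability measure $\rho_j$. For $\re k\ge0$ we thus have
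\begin{equation}\label{green}
h(k)=b\re k-\sum_{j=1}^m\int\log\Big|\frac{k+\bar w}{k-w}\Big|\,d\rho_j(w).
\end{equation}
Setting $k=\pi m$ gives $2\pi mb\ge\log(1+4\pi^2m^2/H_m^2)$, so $H_m\to\infty$ as $b\to0$. Since $h\le b\re k$, the segment from $iH_m$ to $\pi m+iH_m$ lies in $\mathcal U$ for small $b$. Then $J=m$.

For $b\ge1$, the slits lie in a fixed rectangle $[\frac\pi2,\pi m+\frac\pi2]\times[0,R]$, at a distance at least $1$ from its top and its vertical sides. On these three sides \eqref{green} gives $h\ge\pi b/2-O(1)$. So $u<0$ there for large $b$, and $J=0$.

Hence there are exactly $m$ singular values $b_1>\dots>b_m$, and the spectrum is as stated. If $|l|=|n|$, dividing the lattice by $ib$ shows that the set of singular values is invariant under $b\mapsto1/b$. Therefore $b_jb_{m+1-j}=1$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{main} and~\ref{rect} cover, for every $m$, both families of real lattices and half-periods considered in \cite{HHV}. The imaginary period of a rhombic lattice is covered too, since the substitution $b\mapsto1/(4b)$ reduces it to the real one.

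Theorem~\ref{main} also describes the real roots of the spectral polynomial of a rhombic lattice. Counted with multiplicity, their number is
\[
1+2\,\#\big\{j\colon 1\le j\le M,\ \min\big(b,1/(4b)\big)\le d_j\big\}.
\]
Exactly $\lfloor m/2\rfloor$ rhombic lattices, up to similarity, give a multiple root.

We have not treated the other directions in a rhombic lattice, or lattices with no real structure. Identity \eqref{law} remains available there. What is lost is the real structure behind Lemmas~\ref{count} and~\ref{shift}, and it would be interesting to find a substitute for it.

\end{document}
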